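\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Z}{\mathbf Z}
\newcommand{\V}{\mathbf V}
\newcommand{\gF}{\mathbf F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\A}[1]{\textup{\textbf{(#1)}}}

\newtheorem{THM}{Theorem}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{lem}[THM]{Lemma}
\theoremstyle{remark}
\newtheorem{REM}{Remark}

\title[An exact criterion for degenerate Schauder estimates]{Schauder Estimates for Degenerate Kolmogorov Equations: an Exact Criterion, and Drifts below the H\"older Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

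\begin{abstract}
We characterize the degenerate Kolmogorov operators that satisfy the global anisotropic Schauder estimate, within a class of rough drifts. In this class, each degenerate component of the drift is only uniformly continuous in its own variable, subject to a one-sided bound, and no chain structure is prescribed. The estimate holds if and only if the diffusion matrix is uniformly elliptic, the drift is a chain with Lipschitz links, and nearby points can be steered together at the intrinsic scales.

The result contains the theorem of Chaudru de Raynal, Honor\'e and Menozzi, with a constant that grows at most linearly in time. For the scalar kinetic equation it covers dissipative drifts with no H\"older regularity. The proof is by coupling and does not linearize the drift.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Statement of the problem}
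Let $T>0$, $\gamma\in(0,1)$ and $n\ge2$. Points of $\R^N=\R^{d_1}\times\dots\times\R^{d_n}$ are written $\x=(\x_1,\dots,\x_n)$. The gradient in $\x_i$ is $D_i$, and $\mathbf D$ is the full gradient. For $T'\in(0,T]$ we consider
\begin{equation}\label{PDE}
\begin{cases}
\partial_tu+\langle\gF,\mathbf Du\rangle+\frac12\Tr(aD_1^2u)=-f&\text{on }[0,T')\times\R^N,\\
u(T',\cdot)=g.
\end{cases}
\end{equation}
Here $a(t,\x)$ is a symmetric non-negative $d_1\times d_1$ matrix, and the drift $\gF=(\gF_1,\dots,\gF_n)$ may be unbounded. Both are only measurable in time. We ask for which coefficients $u$ gains $2/(2i-1)$ derivatives over $f$ in the variable $\x_i$, for every $i$, in the H\"older scale.

\subsection{Preliminaries}
Let $B_i:\R^{d_i}\to\R^N$ be the embedding of the $i$-th block, and let $\sigma=a^{1/2}$. The stochastic equation behind \eqref{PDE} is
\begin{equation}\label{SDE}
d\X_s=\gF(s,\X_s)\,ds+B_1\sigma(s,\X_s)\,dW_s .
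\end{equation}
The noise acts on the first block only, and the drift has to carry it to the others.

\medskip
\textbf{Mathematical background.}
For linear drifts, anisotropic Schauder estimates go back to Lunardi \cite{Lu}. Priola \cite{Pr} allowed a non-linear perturbation of $\gF_1$. Diffusion coefficients that are measurable in time are treated, for linear transport, in \cite{DY,LPP} among other works.

Our starting point is Theorem 1 of Chaudru de Raynal, Honor\'e and Menozzi \cite{CHM}. There all $d_i$ equal $d$, the matrix $a$ is uniformly elliptic, and $a,\gF_1$ are $\frac\gamma{2j-1}$-H\"older in $\x_j$. For $i\ge2$ it is assumed that:
\begin{itemize}
\item $\gF_i$ depends only on $(t,\x_{i-1},\dots,\x_n)$;
\item $\gF_i$ has H\"older regularity $\frac{2i-3+\gamma}{2j-1}$ in $\x_j$ for $j\ge i-1$, so that the \emph{link} $\x_{i-1}\mapsto\gF_i$ is better than $C^1$;
\item $D_{i-1}\gF_i$ stays in a closed convex subset of $GL_d(\R)$, a condition taken from Delarue and Menozzi \cite{DM}.
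\end{itemize}
The Schauder estimate is obtained with a constant that is exponential in $T$. Non-local versions are due to Hao, Wu and Zhang \cite{HWZ} and to Marino \cite{Ma}. Non-linear transport terms are also studied by Zhu \cite{Zh}, in the De Giorgi theory, and by Porretta and Redaelli \cite{PR}, who prove Lipschitz smoothing through the maximum principle.

The exponents $\frac{2i-3}{2j-1}$, $j\ge i$, are the thresholds for weak uniqueness in \eqref{SDE}. Uniqueness holds above them, and Peano type examples show that it can fail below them \cite{Ch,CM}.

\medskip
\textbf{Mathematical outline.}
We improve the theorem of \cite{CHM} in three ways.

First, the H\"older regularity of $\gF_i$ in $\x_i$ is replaced by a one-sided bound. For instance, the estimate holds for
\[
\partial_t+\tfrac12\partial_v^2+\big(v+b(t,x)\big)\partial_x,\qquad (v,x)\in\R^2,
\]
whenever $b$ is bounded, uniformly continuous in $x$ and non-increasing in $x$. The constant does not depend on $b$. The theorem of \cite{CHM} requires $b(t,\cdot)\in C^{(1+\gamma)/3}$.

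Second, the structural hypotheses are replaced by conditions that are necessary as well as sufficient. The estimate itself forces the chain structure, and the right regularity for the links is Lipschitz continuity. The convexity assumption gives way to a controllability property that involves no derivative of $\gF$.

Third, the constant grows at most linearly in $T$.

The proof in \cite{CHM} expands the solution around a Gaussian linearization and uses a Besov duality. Neither is available here, since $\langle\gF,\mathbf Du\rangle$ need not even be defined as a distribution. We compare trajectories of the stochastic equation instead.

\subsection{Intrinsic scales and associated H\"older spaces}
In time $r^2$, the $i$-th block is expected to fluctuate by $r^{2i-1}$. We therefore set
\[
\delta_r\z=(r\z_1,r^3\z_2,\dots,r^{2n-1}\z_n),\qquad \alpha_i=\frac{2+\gamma}{2i-1}.
\]
Note that $\alpha_n\le\dots\le\alpha_2<1$. Let $\Delta_{\y}\varphi=\varphi(\cdot+\y)-\varphi$. For bounded continuous $\varphi$, define
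\[
[\varphi]_1=\sup_{h\ne0}\frac{\|\Delta_{B_1h}^3\varphi\|_\infty}{|h|^{2+\gamma}},\qquad
[\varphi]_i=\sup_{h\ne0}\frac{\|\Delta_{B_ih}\varphi\|_\infty}{|h|^{\alpha_i}}\quad(i\ge2),
\]
\[
\|\varphi\|_{2+\gamma}=\|\varphi\|_\infty+\sum_{i=1}^n[\varphi]_i,\qquad
\|\varphi\|_\gamma=\|\varphi\|_\infty+\sum_{i=1}^n\sup_{h\neq0}\frac{\|\Delta_{B_ih}\varphi\|_\infty}{|h|^{\gamma/(2i-1)}}.
\]
For functions of $(t,\x)$, the same symbols include a supremum over $t$.

By the description of H\"older spaces through differences \cite{Tr}, $[\varphi]_1$ is equivalent to the $\gamma$-H\"older seminorm of $D_1^2\varphi$ in $\x_1$. Our norms are thus equivalent to those of the spaces $C^{2+\gamma}_{b,\mathbf d}$ and $C^\gamma_{b,\mathbf d}$ of \cite{CHM}. We will use the standard interpolation inequalities
\begin{align}
r\|D_1\varphi\|_\infty+r^2\|D_1^2\varphi\|_\infty&\le C\big(\|\varphi\|_\infty+r^{2+\gamma}[\varphi]_1\big),\qquad r>0,\label{INT1}\\
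\|\varphi\|_\gamma&\le C\|\varphi\|_{2+\gamma}^{\gamma/(2+\gamma)}\|\varphi\|_\infty^{2/(2+\gamma)}.\label{INT2}
\end{align}
Applying \eqref{INT1} to a difference of $\varphi$ gives
\begin{equation}\label{INT3}
\|D_1\Delta_{B_jk}\varphi\|_\infty\le Cr^{1+\gamma}\big([\varphi]_1+[\varphi]_j\big),\qquad j\ge2,\quad |k|\le r^{2j-1}.
\end{equation}

\subsection{Assumptions and main results}
The following assumption defines our class of coefficients.

\begin{itemize}
\item[\A{R}] \textbf{Regularity.} There are $K\ge1$ and a non-decreasing $\omega:(0,1]\to[0,K]$ with $\omega(0+)=0$ such that the following holds.
\begin{itemize}
\item[(i)] $a$ and $\gF$ are Borel on $[0,T]\times\R^N$, $0\le a\le KI$, and $\gF(\cdot,\mathbf 0)$ is bounded. Moreover $\gF$ is uniformly continuous in $\x$, uniformly in $t$.
\end{itemize}
For all $t,\x,j$, all $r\in(0,1]$ and all $\y=\x+B_jh$ with $|h|\le r^{2j-1}$:
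\begin{itemize}
\item[(ii)] $|a(t,\y)-a(t,\x)|+|\gF_1(t,\y)-\gF_1(t,\x)|\le Kr^\gamma$;
\item[(iii)] $|\gF_i(t,\y)-\gF_i(t,\x)|\le\omega(r)r^{2i-3}$ if $2\le i<j$;
\item[(iv)] $\langle\gF_j(t,\y)-\gF_j(t,\x),h\rangle\le\omega(r)r^{2j-3}|h|$ if $j\ge2$.
\end{itemize}
\end{itemize}
Condition (iv) holds whenever $\gF_j$ is dissipative in $\x_j$. For $i\ge2$, only uniform continuity is asked of $\gF_i$ in $\x_1,\dots,\x_{i-1}$.

The drift has at most linear growth. Hence integral curves $\dot\theta_s=\gF(s,\theta_s)$ and weak solutions of \eqref{SDE} exist from every point and do not explode \cite{SV}. They need not be unique.

We read \eqref{PDE} along integral curves, in the spirit of the Lie solutions of \cite{LPP}. Let $g$ and the Borel function $f$ satisfy $\|g\|_{2+\gamma}+\|f\|_\gamma<\infty$. A \emph{solution} of \eqref{PDE} is a continuous $u$ with $\|u\|_{2+\gamma}<\infty$ and $u(T',\cdot)=g$, such that
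\begin{equation}\label{LIE}
u(t,\theta_t)=u(t',\theta_{t'})+\int_t^{t'}\Big[\tfrac12\Tr(aD_1^2u)+f\Big](s,\theta_s)\,ds
\end{equation}
for all $t<t'\le T'$ and every integral curve $\theta$. By interpolation, $D_1^2u$ is jointly continuous. We say that \emph{the Schauder estimate holds} if there is a constant $C$ such that, for all $T'\le T$ and all such $f,g$, problem \eqref{PDE} has a solution with
\begin{equation}\label{SCH}
\|u\|_{2+\gamma}\le C\big(\|g\|_{2+\gamma}+\|f\|_\gamma\big).
\end{equation}

Given $\mu\in(0,1]$, a \emph{$\mu$-controlled path} from $\x$ on $[t,t+r^2]$ is a continuous solution of
\[
\phi_s=\x+\int_t^s\gF(v,\phi_v)\,dv+B_1w_s,\qquad\text{where }w_t=0,\quad |w_s-w_{s'}|\le\mu^{-1}r^{1/2}|s-s'|^{1/4}.
\]
The control $w$ thus has the size of a Brownian path on this interval. Our three conditions are the following.

\begin{itemize}
\item[\A{UE}] \textbf{Uniform ellipticity.} There is $\kappa$ such that $a(t,\cdot)\ge\kappa^{-1}I$ for almost every $t$.
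\item[\A{L}] \textbf{Lipschitz chain.} There is $\Lambda$ such that, for almost every $t$ and all $i\ge2$, $\gF_i(t,\cdot)$ is independent of $\x_1,\dots,\x_{i-2}$ and $\Lambda$-Lipschitz in $\x_{i-1}$.
\item[\A{M}] \textbf{Merging.} There is $\mu\in(0,1]$ with the following property. Let $r\le\mu$, $[t,t+r^2]\subset[0,T]$, $\x\in\R^N$, $i\ge2$ and $|h|\le(\mu r)^{2i-1}$. Then there are $\mu$-controlled paths from $\x$ and from $\x+B_ih$ whose first $i$ blocks agree at time $t+r^2$.
\end{itemize}

\begin{THM}[Characterization of the Schauder estimate]\label{MAIN}
Assume \A{R}. The Schauder estimate holds if and only if \A{UE}, \A{L} and \A{M} hold. In that case the solution is unique, and every weak solution $\X$ of \eqref{SDE} with $\X_t=\x$ satisfies
\begin{equation}\label{FK}
u(t,\x)=\E\Big[g(\X_{T'})+\int_t^{T'}f(s,\X_s)\,ds\Big].
\end{equation}
Moreover
\begin{equation}\label{SCHT}
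\|u\|_{2+\gamma}\le C\big(\|g\|_{2+\gamma}+\|f\|_\gamma+T'\|f\|_\infty\big),
\end{equation}
where $C$ depends only on the dimensions and on $\gamma,K,\omega,\kappa,\Lambda,\mu$. It depends neither on $T$ nor on the modulus of continuity in \A{R}\textup{(i)}.
\end{THM}

Formula \eqref{FK} says that $u$ is the mild solution in the sense of \cite{CHM}. It determines the marginals of $\X$ from every starting point, so \eqref{SDE} is weakly well posed \cite[Chapter 6]{SV}.

We next verify \A{M} under a Lipschitz form of the hypothesis of \cite{DM,CHM}.

\begin{itemize}
\item[\A{H}] \textbf{Convex H\"ormander condition.} \A{L} holds. For each $i\ge2$ there is a compact convex set $\mathcal E_i$ of surjective $d_i\times d_{i-1}$ matrices such that $D_{i-1}\gF_i\in\mathcal E_i$ almost everywhere.
\end{itemize}

\begin{THM}[Sufficient conditions]\label{SUFF}
Assume \A{R}, \A{UE}, \A{H} and one of the following:
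\begin{itemize}
\item[(a)] for some $K'$, arbitrarily large, $|\gF_i(t,\x+B_ih)-\gF_i(t,\x)|\le K'|h|^{\frac{2i-3}{2i-1}}$ for all $i\ge2$ and $|h|\le1$;
\item[(b)] $n=2$ and $d_2=1$.
\end{itemize}
Then \A{M} holds, and hence so does \eqref{SCHT}. The constant $\mu$ depends only on the dimensions, on $K,\omega$, on the sets $\mathcal E_i$ and, in case \textup{(a)}, on $K'$. In case \textup{(a)}, $u$ is also the only continuous distributional solution with $\|u\|_{2+\gamma}<\infty$.
\end{THM}

The assumptions of \cite[Theorem 1]{CHM} imply those of case (a), with $\omega(r)=Cr^\gamma$. The next examples show that \A{H} neither implies nor follows from \A{M}, and that the sign in \A{R}(iv) matters.

\begin{PROP}[Examples]\label{EX}
Let $a=I$, $\gF_1=0$, $A>0$, $\beta\in(0,1]$ and $s_\beta(y)=\operatorname{sgn}(y)|y|^\beta$. All blocks are scalar, except in \textup{(4)}.
\begin{enumerate}
\item For $n=2$ and $\gF_2=\x_1-As_\beta(\x_2)$, the Schauder estimate holds for all $A$ and $\beta$.
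\item For $n=3$, the same $\gF_2$, and $\gF_3=\x_2$, it holds if and only if $\beta\ge1/3$.
\item For $n=2$ and $\gF_2=|\x_1|$, it holds.
\item Let $n=2$, $\R^{d_1}=\R^{d_2}=\mathbb C$, $T=1/2$, $p>0$ and $\gF_2=e^{\mathrm i|\log t|^p}\x_1$. It holds if and only if $p\le1$.
\item For $n=2$ and $\gF_2=\x_1+As_{1/3}(\x_2)$ with $A$ large, it fails for every $\gamma$ and $T$. Yet \A{UE}, \A{L} and \A{M} hold, and so does \A{R} except for the requirement $\omega(0+)=0$.
\end{enumerate}
\end{PROP}

\begin{REM}[Scope of the criterion]
The proof of Theorem \ref{MAIN} only needs $\omega(0+)$ to lie below a positive threshold depending on the dimensions and on $\gamma,K,\kappa,\Lambda,\mu$. By (5), the theorem is false without some such restriction. We do not determine the best threshold.
\end{REM}

\section{Detailed Guide to the proof}\label{GUIDE}

Until the end of Section \ref{DEG} we assume \A{R}, \A{UE}, \A{L} and \A{M}. The letter $C$ denotes constants depending only on the dimensions and on $\gamma,K,\kappa,\Lambda,\mu$. After changing the coefficients on a null set of times, \A{UE} and \A{L} hold for all $t$.

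Put $\bar\omega(r)=r^\gamma+\omega(r)$. Let $r\le1$ and $\y=\x+\delta_r\z$. Move from $\x$ to $\y$ one block at a time, in steps of length at most $r^{2j-1}$ in block $j$. This gives
\begin{gather}
|a(t,\y)-a(t,\x)|+|\gF_1(t,\y)-\gF_1(t,\x)|\le nKr^\gamma(1+|\z|),\label{C1}\\
\langle\gF_j(t,\y)-\gF_j(t,\x),\z_j\rangle\le r^{2j-3}|\z_j|\Big(\Lambda|\z_{j-1}|+n\omega(r)(1+|\z|)\Big),\qquad j\ge2.\label{C2}
\end{gather}
By \A{UE}, $\sigma$ also satisfies \eqref{C1}, with another constant.

\subsection{The regularizing procedure}
For $\eta\in(0,1]$, let $a^\eta,\gF^\eta,f^\eta,g^\eta$ be the spatial convolutions of $a,\gF,f,g$ with a smooth compactly supported probability density. We take its support so small that each of the four functions changes by at most $\eta^{2n}$. The norms of the data do not increase, and \A{UE}, \eqref{C1}, \eqref{C2} are preserved.

Property \A{M} may be lost at very small scales, so we add noise. Let $W^2,\dots,W^n$ be Brownian motions of dimensions $d_2,\dots,d_n$, independent of each other and of $W$. Let $\mathcal G$ be the $\sigma$-field they generate. With $\sigma^\eta=(a^\eta)^{1/2}$, consider
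\begin{equation}\label{REG}
d\X_s=\gF^\eta(s,\X_s)\,ds+B_1\sigma^\eta(s,\X_s)\,dW_s+dG_s,\qquad G=\sum_{j=2}^n\eta^{2j-2}B_jW^j.
\end{equation}
Define $u^\eta$ by \eqref{FK}, using this process and the data $f^\eta,g^\eta$. All spatial derivatives of the coefficients are bounded. By the theory of stochastic flows \cite{Ku}, $u^\eta$ has bounded spatial derivatives of all orders and solves the backward equation of \eqref{REG}. If $\X_t=\x$ and $t\le t'\le T'$, then
\begin{equation}\label{MARKOV}
u^\eta(t,\x)=\E\Big[u^\eta(t',\X_{t'})+\int_t^{t'}f^\eta(s,\X_s)\,ds\Big].
\end{equation}

\subsection{The two main controls}
The following quantities are finite:
\[
M_i=\sup_t\,[u^\eta(t,\cdot)]_i,\qquad M=\sum_{i=1}^nM_i,\qquad
\mathcal D=\|g\|_{2+\gamma}+\|f\|_\gamma+T'\|f\|_\infty .
\]
Note that $\|u^\eta\|_\infty\le\mathcal D$. For a cut-off scale $r_0\in(0,\mu]$, put
\[
E_i=\sum_{j>i}M_j+\bar\omega(r_0)^{\alpha_n}M+r_0^{-3}\mathcal D .
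\]

\begin{PROP}\label{P1}
We have $M_1\le CE_1$.
\end{PROP}

\begin{PROP}\label{P2}
For every $\varepsilon>0$ there are $C_\varepsilon,\omega_\varepsilon>0$, depending only on $\varepsilon$ and on the parameters of $C$, such that $\bar\omega(r_0)\le\omega_\varepsilon$ implies
\[
M_i\le\varepsilon M+C_\varepsilon E_i,\qquad 2\le i\le n.
\]
\end{PROP}

The first control comes from Gaussian smoothing in $\x_1$. For the second, start two solutions at $\x$ and $\x+B_ih$ with the same noise. By \eqref{C2} their gap in block $i$ hardly grows, so the increment of $u^\eta$ between them is essentially at most $M_i|h|^{\alpha_i}$. We need a strict gain.

By \A{M}, there is a point that each of the two solutions approaches with positive probability. One increment then starts from this point, and another one ends there. They cannot both be extremal, because $(2|h|)^{\alpha_i}<2|h|^{\alpha_i}$. Adding up extremal increments is the idea of the classical proof of the Choquet--Deny theorem \cite{CD}.

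At the scales where the added noise is strong, we use instead the reflection coupling of Lindvall and Rogers \cite{LR}. See Priola and Wang \cite{PW} for its use with one-sided conditions.

\subsection{Derivation of the a priori estimate}
Proposition \ref{P1} gives $M\le A_1E_1$ for a constant $A_1$. Suppose that $M\le A_{i-1}E_{i-1}=A_{i-1}(M_i+E_i)$. Proposition \ref{P2} with $\varepsilon=1/(2A_{i-1})$ then gives $M\le A_iE_i$ for all small $r_0$, with $A_i$ independent of $r_0$ and $\eta$. Finally, we also require $A_n\bar\omega(r_0)^{\alpha_n}\le1/2$, and obtain
\begin{equation}\label{APRIORI}
\|u^\eta\|_{2+\gamma}\le(1+2A_nr_0^{-3})\,\mathcal D\qquad\text{for all }\eta\in(0,1].
\end{equation}

\subsection{Organization of the paper}
Section \ref{TRAJ} compares trajectories. Propositions \ref{P1} and \ref{P2} are proved in Sections \ref{NONDEG} and \ref{DEG}. Section \ref{FINAL} removes the regularization and proves the converse. Appendix \ref{APP} verifies \A{M} for Theorem \ref{SUFF} and treats the examples.

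\section{Rescaled trajectories and associated controls}\label{TRAJ}

Fix $r\in(0,1]$ and $t<t'\le t+r^2$. We write $|\cdot|_*$ for the supremum norm on $[t,t']$. The blocks of a process or a path carry upper indices. For a process $\Z$ and $j\ge2$, set
\[
I^j_s=r^{-2}\int_t^s\Big(\Lambda|\Z^{j-1}_v|+n\omega(r)(1+|\Z_v|)\Big)dv .
\]
Suppose that $\delta_r\Z$ is the difference of two paths whose $j$-th blocks solve the same equation with the same additive forcing. Then \eqref{C2} gives
\begin{equation}\label{GAP}
|\Z^j_s|\le|\Z^j_t|+I^j_s .
\end{equation}

\subsection{Stability}

\begin{lem}\label{STAB}
Let $\Z$ be continuous and adapted, with $|\Z|_*\in L^4$. Let $\xi_1,\dots,\xi_n\ge0$ be random variables with $\|\xi_j\|_{L^4}\le C$. Assume that $|\Z^j_s|\le\xi_j+I^j_s$ for $j\ge2$, and that $\Z^1=\zeta+\rho$, where $|\zeta|_*\le\xi_1$ and
\[
\rho_s=\frac1r\int_t^sb_v\,dv+\frac1r\int_t^sc_v\,dW_v,\qquad |b_v|+|c_v|\le Cr^\gamma(1+|\Z_v|).
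\]
Then
\begin{equation}\label{MOM}
\big\||\Z|_*\big\|_{L^4}\le C,\qquad\big\||\rho|_*\big\|_{L^4}\le Cr^\gamma,\qquad
\E\big|\E[\rho_{t'}\mid\mathcal G]\big|\le Cr^{1+\gamma}.
\end{equation}
Moreover, there is a random variable $\mathcal R$ such that
\begin{equation}\label{REM}
|\rho|_*\le\mathcal R,\qquad I^j_{t'}\le C\sum_{l<j}\xi_l+\mathcal R\quad(j\ge2),\qquad\|\mathcal R\|_{L^4}\le C\bar\omega(r).
\end{equation}
\end{lem}

\begin{proof}
Let $m(s)=\E\sup_{v\le s}|\Z_v|^4$. The H\"older and Burkholder inequalities give $m(s)\le C+Cr^{-2}\int_t^sm(v)\,dv$. Gr\"onwall's lemma yields the first bound in \eqref{MOM}, and the second follows.

The process $W$ remains a Brownian motion when the filtration is enlarged by $\mathcal G$. So the stochastic integral in $\rho$ has zero mean given $\mathcal G$, which proves the third bound.

For \eqref{REM}, put $I^1_{t'}=|\rho|_*$ and iterate the inequality
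\[
I^j_{t'}\le\Lambda\big(\xi_{j-1}+I^{j-1}_{t'}\big)+n\omega(r)(1+|\Z|_*).\qedhere
\]
\end{proof}

Here is a first application. Given $\x$, define a $\mathcal G$-measurable reference path and an associated martingale by
\begin{equation}\label{REF}
d\vartheta_s=\gF^\eta(s,\vartheta_s)\,ds+dG_s,\quad\vartheta_t=\x,\qquad
\beta_s=\int_t^s\sigma^\eta(v,\vartheta_v)\,dW_v .
\end{equation}
Let $\X$ solve \eqref{REG} from $\x+B_1h$, with $|h|\le r$. By \eqref{C1} and \eqref{GAP}, Lemma \ref{STAB} applies to
\begin{equation}\label{PAIR}
\Z=\delta_r^{-1}(\X-\vartheta),\qquad\zeta=(h+\beta)/r,\qquad\xi_j=0\quad(j\ge2).
\end{equation}

The next lemma shows that the remainder $\rho$ only contributes lower order terms.

\begin{lem}\label{TAYLOR}
Let $r\le r_0$ and $\varphi=u^\eta(t',\cdot)$. Let $\V=\vartheta_{t'}+\delta_r\widehat\V$ with $\|\widehat\V\|_{L^4}\le C$, and let $\rho$ satisfy \eqref{MOM}. Then
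\[
\big|\E\big[\varphi(\V+rB_1\rho_{t'})-\varphi(\V)\big]\big|\le Cr^{2+\gamma}E_n .
\]
\end{lem}

\begin{proof}
Put $U=r_0^\gamma M+r_0^{-2}\mathcal D$, so that $U\le CE_n$. By \eqref{INT1} at scale $r_0$, both $D_1\varphi$ and $D_1^2\varphi$ are bounded by $CU$. Together with \eqref{INT3}, this gives
\[
|D_1\varphi(\V)-D_1\varphi(\vartheta_{t'})|\le CrU(1+|\widehat\V|).
\]
Taylor's formula in $\x_1$ now yields
\[
\big|\varphi(\V+rB_1\rho_{t'})-\varphi(\V)-r\langle D_1\varphi(\vartheta_{t'}),\rho_{t'}\rangle\big|
\le Cr^2U|\rho_{t'}|\big(1+|\widehat\V|+|\rho_{t'}|\big).
\]
Take expectations and use \eqref{MOM}, recalling that $\vartheta_{t'}$ is $\mathcal G$-measurable.
\end{proof}

\subsection{Following a controlled path}
We need a quantitative form of one half of the Stroock--Varadhan support theorem.

\begin{lem}\label{SUPPORT}
Let $\eta\le r$ and $t'=t+r^2$. Let $\phi$ be a $\mu$-controlled path from $\x$, and let $\X$ solve \eqref{REG} from $\x$. Then
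\[
\big|\delta_r^{-1}(\X-\phi)\big|_*\le\Xi+\mathcal R',\qquad\|\Xi\|_{L^4}\le C,\qquad\|\mathcal R'\|_{L^4}\le C\big(\bar\omega(r)+\eta/r\big).
\]
For every $\nu>0$ we have $\P(\Xi\le\nu/2)\ge2p(\nu)$, where $p(\nu)>0$ depends only on $\nu$ and on the parameters of $C$.
\end{lem}

\begin{proof}
Let $\Z=\delta_r^{-1}(\X-\phi)$ and $\ell=\eta/r\le1$. For $j\ge2$,
\[
d\Z^j_s=r^{1-2j}\big(\gF_j^\eta(s,\X_s)-\gF_j(s,\phi_s)\big)ds+\ell^{2j-2}r^{-1}dW^j_s .
\]
Apply It\^o's formula to $(|\Z^j|^2+\ell^2)^{1/2}$. This function has gradient of norm at most $1$ and Laplacian at most $d_j/\ell$. Using \eqref{C2} and $|\gF^\eta-\gF|\le\eta^{2n}$, we get
\begin{equation}\label{ITO}
|\Z^j_s|\le\xi_j+I^j_s,\qquad\|\xi_j\|_{L^4}\le C\ell .
\end{equation}
Here $\xi_j$ is $C\ell$ plus the supremum of a martingale whose bracket is at most $\ell^2$.

Let $w$ be the control of $\phi$. For the first block take
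\[
\zeta_s=\frac1r\Big(\int_t^s\sigma^\eta(v,\phi_v)\,dW_v-w_s\Big).
\]
Lemma \ref{STAB} gives the first assertion, with $\Xi=C|\zeta|_*$.

After rescaling time to $[0,1]$, we have $\zeta=\hat\beta-\hat w$. Here $\hat\beta$ is a Gaussian martingale whose covariance density lies between $\kappa^{-1}I$ and $KI$. The path $\hat w$ starts at $0$ and has $\frac14$-H\"older constant at most $\mu^{-1}$. Given $\nu'>0$, approximate $\hat w$ within $\nu'$ by a piecewise linear path starting at $0$, with Lipschitz constant $L=L(\nu',\mu)$. The Cameron--Martin bound for shifts of symmetric sets and Anderson's inequality \cite{Bo} give
\[
\P\big(|\zeta|_*\le2\nu'\big)\ge e^{-\kappa L^2/2}\,\P\big(|\hat\beta|_*\le\nu'\big)\ge e^{-\kappa L^2/2}\,\P\Big(\sqrt K\sup_{[0,1]}|W|\le\nu'\Big)>0.\qedhere
\]
\end{proof}

\section{H\"older control in the non-degenerate variable}\label{NONDEG}

\begin{proof}[Proof of Proposition \ref{P1}]
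Let $\mu_1\le1/3$ be a constant fixed below. Take $t<T'$, $\x$ and $h\in\R^{d_1}\setminus\{0\}$, and define $r$ by $|h|=\mu_1r$. If $r>r_0$, then
\[
|\Delta^3_{B_1h}u^\eta(t,\x)|\le8\mathcal D\le8r^{2+\gamma}E_1.
\]

Let now $r\le r_0$ and $t'=(t+r^2)\wedge T'$. For $q=0,1,2,3$, use \eqref{MARKOV} with the solution started from $\x+qB_1h$, decomposed as in \eqref{PAIR}. We make three replacements, each at a cost of at most $Cr^{2+\gamma}E_1$ in expectation:
\begin{itemize}
\item $f^\eta(s,\X_s)$ is replaced by $f^\eta(s,\vartheta_s)$, by \eqref{MOM};
\item the blocks $j\ge2$ of $\X_{t'}$ are replaced by those of $\vartheta_{t'}$, by \eqref{MOM} and the definition of $M_j$;
\item $\rho_{t'}$ is removed from the first block, by Lemma \ref{TAYLOR}.
\end{itemize}
The source term no longer depends on $q$, so it cancels in the third difference. Hence
\[
|\Delta^3_{B_1h}u^\eta(t,\x)|\le|\Delta_h^3\Psi(0)|+Cr^{2+\gamma}E_1,\qquad
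\Psi(z)=\E\,u^\eta\big(t',\vartheta_{t'}+B_1(z+\beta_{t'})\big).
\]

If $t'=T'$, then $|\Delta^3_h\Psi(0)|\le\mathcal D|h|^{2+\gamma}$. Otherwise, given $\mathcal G$, the vector $\beta_{t'}$ is Gaussian with covariance between $\kappa^{-1}r^2I$ and $Kr^2I$. Put two derivatives on $u^\eta$ and one on the Gaussian density, whose gradient has integral zero. This gives $\|D^3\Psi\|_\infty\le CM_1r^{\gamma-1}$, and so
\[
|\Delta_h^3\Psi(0)|\le C\mu_1^{1-\gamma}M_1|h|^{2+\gamma},
\]
with $C$ independent of $\mu_1$. Choose $\mu_1$ so that $C\mu_1^{1-\gamma}\le1/2$. Dividing by $|h|^{2+\gamma}$ and taking the supremum, we find $M_1\le M_1/2+CE_1$.
\end{proof}

\section{H\"older controls in the degenerate variables}\label{DEG}

This section proves Proposition \ref{P2}. Fix $i\ge2$ and $\varepsilon>0$. We may assume that $M_i>\varepsilon M$. It is enough to find $p_\varepsilon\in(0,1)$ such that, when $\bar\omega(r_0)$ is small,
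\begin{equation}\label{GOAL}
\Delta_{B_ih}u^\eta(t,\x)\le\big((1-p_\varepsilon)M_i+CE_i\big)|h|^{\alpha_i}\qquad\text{for all }t,\x,h.
\end{equation}
Indeed, exchanging the two points gives the same bound for the absolute value, and then $M_i\le CE_i/p_\varepsilon$.

Define $r$ by $|h|=(\mu r)^{2i-1}$, so that $|h|^{\alpha_i}=(\mu r)^{2+\gamma}$. If $r>r_0$, then \eqref{GOAL} follows from $\|u^\eta\|_\infty\le\mathcal D$. From now on $r\le r_0$, $t'=(t+r^2)\wedge T'$ and $\varphi=u^\eta(t',\cdot)$.

\subsection{Two couplings}
Let $\X$ solve \eqref{REG} from $\x$. We construct a process $\Y$ from $\x+B_ih$, and a scalar process $\Gamma$, in one of two ways.

In the \emph{synchronous coupling}, $\Y$ is driven by the same noises as $\X$, and $\Gamma\equiv1$.

In the \emph{reflection coupling}, let $e=(\Y^i-\X^i)/|\Y^i-\X^i|$. Up to a stopping time $\tau$, the noise $dW^i$ of $\Y$ is replaced by $(I-2ee^*)\,dW^i$. After $\tau$, the coupling is synchronous and $e$ is frozen. The process $\Gamma$ is
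\[
1-\frac{2\eta^{2i-2}}{|h|}\int_t^s\langle e_v,dW^i_v\rangle,
\]
stopped when it leaves $(\frac12,\frac32)$. The time $\tau$ is the first time at which $\Gamma$ leaves this interval or $|\Y^i-\X^i|=|h|/2$. Before $\tau$ the coefficients are locally Lipschitz, so the construction is well defined. By L\'evy's theorem, $\Y$ has the law of a solution of \eqref{REG}.

Let $\Z=\delta_r^{-1}(\Y-\X)$. For both couplings,
\begin{equation}\label{GAPI}
|\Z^i_s|\le\mu^{2i-1}\Gamma_s+I^i_s,\qquad|\Z^j_s|\le I^j_s\quad(j\ne1,i).
\end{equation}
Only the reflected block does not follow directly from \eqref{GAP}. Before $\tau$ its noise is radial, so It\^o's formula for $|\Z^i|$ has no second order term, and \eqref{C2} applies. After $\tau$ we use \eqref{C2} again, noting that either $\Gamma$ is constant from $\tau$ on, or $|\Z^i_\tau|=\mu^{2i-1}/2\le\mu^{2i-1}\Gamma_s$.

Lemma \ref{STAB} thus applies with $\zeta=0$, $\xi_i=3/2$ and all other $\xi_j$ zero. Let $H$ be the projection of $\Y^i_{t'}-\X^i_{t'}$ onto the centred ball of radius $\Gamma_{t'}|h|$. By \eqref{REM} and \eqref{GAPI},
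\begin{equation}\label{CLOSE}
\big|\big(\delta_r^{-1}(\Y_{t'}-\X_{t'}-B_iH)\big)_j\big|\le\mathcal R\quad(j\le i),\qquad\|\mathcal R\|_{L^4}\le C\bar\omega(r_0).
\end{equation}

Subtract the identities \eqref{MARKOV} for $\Y$ and $\X$, and replace $\Y_{t'}$ by $\X_{t'}+B_iH$. In expectation, the errors are as follows:
\begin{itemize}
\item the source terms contribute at most $Cr^{2+\gamma}\mathcal D$;
\item a block $j>i$ costs at most $Cr^{2+\gamma}M_j$, by \eqref{MOM};
\item a block $2\le j\le i$ costs at most $Cr^{2+\gamma}\bar\omega(r_0)^{\alpha_j}M_j$, by \eqref{CLOSE};
\item the first block costs at most $Cr^{2+\gamma}E_n$, by Lemma \ref{TAYLOR} and \eqref{PAIR}.
\end{itemize}
We obtain
\begin{equation}\label{RED}
\Delta_{B_ih}u^\eta(t,\x)\le\E J+CE_i|h|^{\alpha_i},\qquad
J:=\varphi(\X_{t'}+B_iH)-\varphi(\X_{t'})\le M_i\Gamma_{t'}^{\alpha_i}|h|^{\alpha_i}.
\end{equation}
If $t'=T'$, the synchronous coupling gives $J\le\mathcal D|h|^{\alpha_i}$, and \eqref{GOAL} follows. So let $t'=t+r^2$. There are two regimes, separated by a number $\lambda=\lambda(\varepsilon)\in(0,1]$ chosen below.

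\subsection{The merging regime $\eta\le\lambda r$}
We use the synchronous coupling, so that $|H|\le|h|$. Let $\phi$ and $\psi$ be the paths from $\x$ and $\x+B_ih$ given by \A{M}, and put $\y=\phi_{t'}$. Define
\[
m^+=\max_{|k|\le|h|}\big(\varphi(\y+B_ik)-\varphi(\y)\big),\qquad
m^-=\max_{|k|\le|h|}\big(\varphi(\y)-\varphi(\y-B_ik)\big).
\]
The sum $m^++m^-$ is a single increment of $\varphi$ in block $i$, of length at most $2|h|$. Therefore
\begin{equation}\label{CONC}
\min(m^+,m^-)\le2^{\alpha_i-1}M_i|h|^{\alpha_i}\le(1-2c_0)M_i|h|^{\alpha_i},\qquad c_0:=\frac{1-2^{\alpha_2-1}}2>0.
\end{equation}
If $m^+\le m^-$, set $\V=\X_{t'}$, so that $J=\Delta_{B_iH}\varphi(\V)$. Otherwise set $\V=\X_{t'}+B_iH$, so that $J=-\Delta_{-B_iH}\varphi(\V)$. Let $\widehat\V=\delta_r^{-1}(\V-\y)$. Lemma \ref{SUPPORT} gives $\E|\widehat\V|\le C$.

For $\nu\in(0,1]$, let $\Omega_\nu$ be the event that $|\widehat\V_j|\le\nu$ for all $j\le i$. In the first case apply Lemma \ref{SUPPORT} to $(\X,\phi)$. In the second, apply it to $(\Y,\psi)$, and use \eqref{CLOSE} and the fact that $\psi_{t'}$ and $\y$ have the same first $i$ blocks. In both cases
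\[
\max_{j\le i}|\widehat\V_j|\le\Xi+\mathcal R'+\mathcal R .
\]
By Markov's inequality,
\begin{equation}\label{PROBA}
\P(\Omega_\nu)\ge2p(\nu)-C\nu^{-1}\big(\bar\omega(r_0)+\lambda\big).
\end{equation}

For $|k|\le|h|$, inequality \eqref{INT3} and the definition of the $M_j$ give
\[
\big|\Delta_{B_ik}\varphi(\y+\delta_r\z)-\Delta_{B_ik}\varphi(\y)\big|\le Cr^{2+\gamma}\Big(M|\z_1|+\sum_{j\ge2}M_j|\z_j|^{\alpha_j}\Big).
\]
Together with \eqref{CONC}, this shows that on $\Omega_\nu$
\[
J\le\Big((1-2c_0)M_i+C\nu^{\alpha_n}M+C(1+|\widehat\V|)\sum_{j>i}M_j\Big)|h|^{\alpha_i}.
\]
Choose $\nu$ so that $C\nu^{\alpha_n}\le c_0\varepsilon$. The middle term is then at most $c_0M_i$. Next choose $\omega_\varepsilon$ and $\lambda$ so that \eqref{PROBA} gives $\P(\Omega_\nu)\ge p(\nu)$. Since $J\le M_i|h|^{\alpha_i}$ outside $\Omega_\nu$, we conclude that
\[
\E J\le\big((1-c_0p(\nu))M_i+CE_i\big)|h|^{\alpha_i}.
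\]
With \eqref{RED}, this proves \eqref{GOAL} in this regime.

\subsection{The viscous regime $\eta>\lambda r$}
We use the reflection coupling. Let $\Gamma^0$ be a standard Brownian motion started at $1$ and stopped when it leaves $(\frac12,\frac32)$. Then $\Gamma_{t'}$ has the law of $\Gamma^0$ at time
\[
4\eta^{4i-4}r^2|h|^{-2}\ge(\eta/r)^{4i-4}\ge\lambda^{4n}.
\]
The function $s\mapsto s^{\alpha_i}$ is strictly concave, so
\[
\E\,\Gamma_{t'}^{\alpha_i}\le\E\big(\Gamma^0_{\lambda^{4n}}\big)^{\alpha_i}<1.
\]
The middle quantity depends only on $\lambda$, $n$ and $\alpha_i$. Hence \eqref{RED} gives \eqref{GOAL} in this regime too, and Proposition \ref{P2} is proved.\qed

\section{Conclusion: final proof of Theorem \ref{MAIN}}\label{FINAL}

\subsection{Probabilistic representation and uniqueness}
This subsection uses only \A{R} and \A{L}. It does not use $\omega(0+)=0$.

\begin{lem}\label{STEP}
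Let $r\le1$, $t'=t+r^2$, and let $\theta$ be an integral curve with $\theta_t=\x$. Let $\X$ start from $\x$ at time $t$ and solve either \eqref{SDE}, or \eqref{REG} with $\eta\le r$. Then
\begin{multline*}
\bigg|\E\Big[\varphi(\X_{t'})+\int_t^{t'}f(s,\X_s)\,ds\Big]-\varphi(\theta_{t'})\\
-\int_t^{t'}\Big[\tfrac12\Tr\big(a(s,\theta_s)D_1^2\varphi(\theta_{t'})\big)+f(s,\theta_s)\Big]ds\bigg|
\le Cr^{2+\gamma}\big(\|\varphi\|_{2+\gamma}+\|f\|_\gamma\big).
\end{multline*}
\end{lem}

\begin{proof}
Let $\Z=\delta_r^{-1}(\X-\theta)$, and let $r\zeta$ be the martingale part of $\X^1$. By \eqref{GAP} or \eqref{ITO}, Lemma \ref{STAB} applies with $c=0$, so no regularity of $\sigma$ is needed. Since $c=0$, we have $\|\rho_{t'}\|_{L^4}\le Cr^{1+\gamma}$. With \eqref{C1}, this gives
\[
|\E\Z^1_{t'}|\le Cr^{1+\gamma},\qquad
\Big|r^2\,\E\big[\Z^1_{t'}(\Z^1_{t'})^*\big]-\int_t^{t'}a(s,\theta_s)\,ds\Big|\le Cr^{2+\gamma}.
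\]
The value $\varphi(\theta_{t'}+\delta_r\z)$ differs from the second order Taylor polynomial of $\varphi$ in $\x_1$ at $\theta_{t'}$ by at most $Cr^{2+\gamma}(1+|\z|^3)\|\varphi\|_{2+\gamma}$. Also, $\E|f(s,\X_s)-f(s,\theta_s)|\le Cr^\gamma\|f\|_\gamma$. The claim follows.
\end{proof}

\begin{lem}\label{UNIQ}
Every solution of \eqref{PDE} satisfies \eqref{FK} for every weak solution of \eqref{SDE}. In particular, \eqref{PDE} has at most one solution.
\end{lem}

\begin{proof}
Combine \eqref{LIE} with Lemma \ref{STEP} for $\varphi=u(t',\cdot)$. For any weak solution started at $(t,\x)$, and $t'=t+r^2$, we get
\[
\Big|u(t,\x)-\E\Big[u(t',\X_{t'})+\int_t^{t'}f(s,\X_s)\,ds\Big]\Big|\le r^2e_r(|\x|).
\]
Since $D_1^2u$ is bounded and jointly continuous, the $e_r$ can be taken non-decreasing, uniformly bounded, independent of $t$, and tending pointwise to $0$ as $r\to0$.

Split $[t,T']$ into intervals of length $r^2$. Conditionally on the past at a partition time, $\X$ again solves the martingale problem \cite[Chapter 6]{SV}. Summing over the intervals, we see that the two sides of \eqref{FK} differ by at most $T\,\E\,e_r(\sup_s|\X_s|)$. This tends to $0$.
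\end{proof}

\subsection{Compactness arguments}
Assume \A{UE}, \A{L} and \A{M}. By linear growth, solutions of \eqref{REG} satisfy $\E|\X_{t'}-\x|\le C'(1+|\x|)\sqrt{t'-t}$, with $C'$ independent of $\eta$. Together with \eqref{MARKOV} and \eqref{APRIORI}, this shows that the $u^\eta$ are locally equicontinuous in $(t,\x)$.

Along a sequence $\eta\to0$, they converge locally uniformly to some $u$. By interpolation, $D_1^2u^\eta\to D_1^2u$ in the same sense. The limit satisfies \eqref{SCHT} and $u(T',\cdot)=g$.

Apply Lemma \ref{STEP} to \eqref{MARKOV} and let $\eta\to0$. For every integral curve $\theta$ and $t'=t+r^2$,
\[
u(t,\theta_t)=u(t',\theta_{t'})+\int_t^{t'}\Big[\tfrac12\Tr\big(a(s,\theta_s)D_1^2u(t',\theta_{t'})\big)+f(s,\theta_s)\Big]ds+O(r^{2+\gamma}).
\]
Summing over finer and finer partitions gives \eqref{LIE}. With Lemma \ref{UNIQ}, this proves the sufficiency part of Theorem \ref{MAIN} and its additional assertions.

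\subsection{Necessity of the three conditions}
Assume now \A{R} and the Schauder estimate. Constants may depend on the one in \eqref{SCH}. By uniform continuity in $\x$, almost every $t<T$ is a Lebesgue point of $a(\cdot,\x)$ and $\gF(\cdot,\x)$ for all $\x$ at once. Call such times \emph{regular}.

\medskip
$\bullet$ \emph{Proof of} \A{L}. Fix a regular $t$, indices $j<i$ and a unit vector $\xi\in\R^{d_i}$. For small $r$, take
\[
T'=t+cr^2,\qquad f=0,\qquad g(\x)=\exp\big(\mathrm i\,r^{1-2i}\langle\xi,\x_i\rangle\big),
\]
where $c>0$ is fixed below. Solving for the real and imaginary parts gives a solution with $\|u\|_{2+\gamma}\le Cr^{-2-\gamma}$. Let $m$ be the supremum of $|u|$ on $[t,T']\times\R^N$. By \eqref{LIE} and \eqref{INT1}, along every integral curve,
\[
|u(s,\theta_s)-g(\theta_{T'})|\le Cc\,(m+1),\qquad s\in[t,T'].
\]
In particular $m\le1+Cc(m+1)$. For $c$ small, it follows that $m\le2$ and that the right-hand side of the display is at most $1/4$.

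Thus $|u|\ge3/4$ on this strip. So $u$ has a continuous argument $\Phi$ there, with $\Phi(T',\x)=r^{1-2i}\langle\xi,\x_i\rangle$, and
\[
\big|\Phi(t,\theta_t)-r^{1-2i}\langle\xi,\theta^i_{T'}\rangle\big|\le1.
\]
For a small constant $c'$, the function $u(t,\cdot)$ varies by at most $1/4$ on each segment of length $c'r^{2j-1}$ in block $j$. For $j=1$ this uses \eqref{INT1}. Hence
\[
|\Phi(t,\x+B_jh)-\Phi(t,\x)|\le C\big(1+|h|r^{1-2j}\big).
\]
Let $\theta$ and $\tilde\theta$ be integral curves from $\x$ and $\x+B_jh$. Their $i$-th blocks agree at time $t$, so the last two displays give
\[
\Big|\frac1{cr^2}\int_t^{t+cr^2}\big\langle\xi,\gF_i(s,\tilde\theta_s)-\gF_i(s,\theta_s)\big\rangle\,ds\Big|\le C\big(r^{2i-3}+|h|\,r^{2(i-j-1)}\big).
\]
Let $r\to0$. We find that $|\gF_i(t,\x+B_jh)-\gF_i(t,\x)|$ vanishes if $j<i-1$, and is at most $C|h|$ if $j=i-1$. This is \A{L}, and Lemma \ref{UNIQ} is now available.

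\medskip
$\bullet$ \emph{A total variation bound.} Let $u$ solve \eqref{PDE} with $f=0$. By \eqref{FK}, $\|u\|_\infty\le\|g\|_\infty$. Put $\chi(s)=\min(T'-s,1)^{1+\gamma/2}$, so that $|\chi'|\le2\chi^{\gamma/(2+\gamma)}$. Then $\chi u$ is the solution with terminal value $0$ and source $-\chi'u$. By \eqref{SCH} and \eqref{INT2},
\[
\|\chi u\|_{2+\gamma}\le C\|\chi u\|_{2+\gamma}^{\gamma/(2+\gamma)}\|g\|_\infty^{2/(2+\gamma)}.
\]
For $T'=t+r^2$ and $r\le1$, we deduce that $\|u(t,\cdot)\|_{2+\gamma}\le Cr^{-2-\gamma}\|g\|_\infty$.

Let $\X$ and $\Y$ be weak solutions started at time $t$ from $\x$ and $\x+B_ih$, where $1\le i\le n$ and $|h|\le(\mu r)^{2i-1}$. By \eqref{FK}, and \eqref{INT1} if $i=1$,
\[
|\E g(\X_{T'})-\E g(\Y_{T'})|\le C\mu\|g\|_\infty\qquad\text{for all }g\in C_c^\infty(\R^N).
\]
For $\mu$ small enough, it follows that
\begin{equation}\label{TV}
\big|\P(\X_{t+r^2}\in O)-\P(\Y_{t+r^2}\in O)\big|\le\tfrac12\qquad\text{for every Borel set }O.
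\end{equation}

\medskip
$\bullet$ \emph{Proof of} \A{M}. Let $\mathcal K$ and $\mathcal K'$ be the sets of endpoints of $\mu$-controlled paths from $\x$ and from $\x+B_ih$. They are compact by Ascoli's theorem. Since $a\le KI$, Kolmogorov's continuity criterion shows that $\int_t^\cdot\sigma(s,\X_s)\,dW_s$ is an admissible control with probability at least $4/5$, once $\mu$ is small. The same holds for $\Y$. Hence
\[
\P(\X_{t+r^2}\in\mathcal K)\ge\tfrac45,\qquad\P(\Y_{t+r^2}\in\mathcal K')\ge\tfrac45.
\]
By \eqref{TV}, the sets $\mathcal K$ and $\mathcal K'$ must meet.

\medskip
$\bullet$ \emph{Proof of} \A{UE}. Let $t$ be regular, let $\xi\in\R^{d_1}$ be a unit vector, and put $q=\langle a(t,\x)\xi,\xi\rangle$. Take $i=1$ and $h=\mu r\xi$. As $r\to0$, we have $r^{-2}\E\langle\xi,\X^1_{t+r^2}-\X^1_t\rangle^2\to q$, and likewise for $\Y$. Apply \eqref{TV} and Chebyshev's inequality to the half-space $\{\y:\langle\xi,\y_1-\x_1\rangle<\mu r/2\}$. In the limit, $1-8q/\mu^2\le1/2$, that is, $q\ge\mu^2/16$. The proof of Theorem \ref{MAIN} is complete.\qed

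\subsection{From mild to distributional solutions}
We prove the last assertion of Theorem \ref{SUFF}, taking \A{M} from Appendix \ref{APP}. Put $b_i=\frac{2i-3}{2i-1}$, so that $b_i+\alpha_i>1$.

We use Young's inequality \cite{Yo}, applied on lines. If $\alpha,b\in(0,1)$ satisfy $\alpha+b>1$, and $\psi$ is supported in a fixed ball, then $\int\langle\psi,D\varphi\rangle$ is well defined and bounded by $C[\psi]_{C^b}[\varphi]_{C^\alpha}$. Under (a), this defines $\langle\gF_i,D_iu\rangle$ as a distribution whenever $\|u\|_{2+\gamma}<\infty$.

Locally, $\gF_i^\eta$ and $u^\eta$ converge in the H\"older norms in $\x_i$ of all orders below $b_i$ and $\alpha_i$ respectively. The viscous terms tend to $0$ as distributions. We can therefore pass to the limit in the equation for $u^\eta$, and $u$ is a distributional solution.

Conversely, let $u$ be a continuous distributional solution with $\|u\|_{2+\gamma}<\infty$. Let $k$ be a standard mollifier and $k_r=(\det\delta_r)^{-1}k\circ\delta_r^{-1}$. Then $u_r=u*k_r$ satisfies
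\begin{gather*}
\partial_tu_r+\langle\gF,\mathbf Du_r\rangle=-\big(\tfrac12\Tr(aD_1^2u)+f\big)*k_r+\sum_{i=1}^nc_{i,r},\\
c_{i,r}(t,\x)=\int k_r(\x-\y)\,\langle\gF_i(t,\x)-\gF_i(t,\y),D_iu(t,\y)\rangle\,d\y .
\end{gather*}
These are commutators of DiPerna--Lions type \cite{DL}. Clearly $c_{1,r}=O(r^\gamma)$. For $i\ge2$, substitute $\y=\x+\delta_r\z$. The increment of $\gF_i$ has local $C^{b_i}$ norm $O(r^{2i-3})$ in $\z_i$. The $C^{\alpha_i}$ seminorm of $u$ in $\z_i$ is $O(r^{2+\gamma})$, and the derivative produces a factor $r^{1-2i}$. Young's inequality gives $c_{i,r}=O(r^\gamma)$, uniformly.

Integrating along an integral curve and letting $r\to0$ yields \eqref{LIE}. Uniqueness follows from Lemma \ref{UNIQ}.\qed

\appendix
\section{Verification of the merging condition and examples}\label{APP}

\subsection{Proof of \A{M} in Theorem \ref{SUFF}}
Spatial mollification preserves the hypotheses, because the $\mathcal E_i$ are convex. By Ascoli's theorem, \A{M} with a fixed $\mu$ passes to uniform limits of drifts. We may thus assume that $\gF$ is smooth in $\x$, with bounded derivatives.

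As the first path we take the integral curve $\theta$ from $\x$. We seek the second in the form $\theta_{t+r^2s}+\delta_r\z(s)$, $s\in[0,1]$, where $\z(0)$ is given, $|\z(0)|\le1$ and $\z(1)=0$. With the control written as $r\hat w(s)$, the equations are
\begin{equation}\label{CTRL}
d\z_1=e_1(s,\z)\,ds+d\hat w,\qquad
\dot\z_l=A_l(s,\z)\z_{l-1}+e_l(s,\z)\quad(l\ge2).
\end{equation}
Here $A_l\z_{l-1}$ is the rescaled increment of $\gF_l$ in block $l-1$. The matrix $A_l$ is an average of $D_{l-1}\gF_l$ over a segment, so $A_l\in\mathcal E_l$. The term $e_l$ is the rescaled increment in the blocks $l,\dots,n$. Finally $|e_1|\le Cr(1+|\z|)$ by \eqref{C1}.

\medskip
$\bullet$ \emph{Case} (a). If $r(1+|\z|)\le1$, then $|e(s,\z)|\le C(1+|\z|)^{b_n}$, where $b_n=\frac{2n-3}{2n-1}<1$. This uses only $\omega\le K$.

We recall the Gramian bound of \cite{DM}. For measurable $A_l(\cdot)$ with values in $\mathcal E_l$, let $R$ be the resolvent of the system $\dot\y_1=0$, $\dot\y_l=A_l\y_{l-1}$. Put
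\[
Q=\int_0^1R(1,s)B_1B_1^*R(1,s)^*\,ds .
\]
If $Q\xi=0$, then $p(s)=R(1,s)^*\xi$ satisfies $p_1\equiv0$ and $\dot p_{l-1}=-A_l^*p_l$. Each $A_l^*$ is injective, so $\xi=0$. The admissible families $(A_l)$ form a weak-$*$ compact set. On it $Q$ is continuous, since the entries of $R$ are iterated integrals of the $A_l$. Hence $|Q^{-1}|\le C$.

We now use the classical fixed point argument for sublinear perturbations of a controllable system. Let $L\ge1$ and $r\le1/(1+L)$. Given a continuous path $\z$ with $|\z|_*\le L$, freeze $A$ and $e$ along $\z$ in \eqref{CTRL}. Write $\y(0)$ for the prescribed initial value. The control
\[
\frac{d\hat w}{ds}=-B_1^*R(1,s)^*Q^{-1}\Big(R(1,0)\y(0)+\int_0^1R(1,v)e(v,\z(v))\,dv\Big)
\]
steers the solution $\y$ of the frozen system to $\y(1)=0$. Moreover $\y$, $\dot\y$ and $d\hat w/ds$ are bounded by $C(1+L)^{b_n}$. Fix $L$ so that this is at most $L$. Then $\z\mapsto\y$ is a continuous compact map of the ball of radius $L$ into itself. Schauder's fixed point theorem gives \A{M} with $\mu=1/(1+L)$.

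\medskip
$\bullet$ \emph{Case} (b). The set $\mathcal E_2$ is a compact convex set of non-zero row vectors. So there are a unit vector $\xi$ and $c_1>0$ such that $A\xi\ge c_1$ for all $A\in\mathcal E_2$. Prescribe
\[
\z_1(s)=\lambda\chi(s)\xi,\qquad\chi(s)=\sqrt{s(1-s)},\qquad|\lambda|\le\lambda_0:=50/c_1,
\]
and solve the scalar equation for $\z_2$. By \eqref{C2} and Gr\"onwall's lemma, $|\z|_*\le C$. The corresponding control $\hat w=\z_1-\int_0^\cdot e_1\,ds$ is therefore bounded in $C^{1/2}$.

Let $r$ be so small that $2r\le1$ and $\omega(2r)\le1$. Then \A{R}(iv) gives $\operatorname{sgn}(\z_2)\,e_2\le|\z_2|^{1/3}$ for $|\z_2|\le8$. Put $P(s)=(2+6s)(1-s)$ and $\bar z=P^{3/2}$, so that $\bar z(0)>1$, $\bar z(1)=0$ and $\bar z\le8$. We have
\[
\frac{d\bar z}{ds}-\bar z^{1/3}=\Big(\tfrac32P'-1\Big)P^{1/2}\ge-50\chi .
\]
Indeed, $P'\ge1$ on $[0,\frac14]$, while $P'\ge-8$ and $P\le14\chi^2$ on $[\frac14,1]$.

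So $\bar z$ is a supersolution when $\lambda=-\lambda_0$, and then $\z_2(1)\le0$. Likewise $-\bar z$ is a subsolution when $\lambda=\lambda_0$, and then $\z_2(1)\ge0$. By continuity, $\z_2(1)=0$ for some $\lambda$. Since also $\z_1(1)=0$, \A{M} follows.\qed

\subsection{Proof of Proposition \ref{EX}}
Example (1), and example (2) with $\beta\ge1/3$, follow from Theorem \ref{SUFF}. In the other cases of (2)--(4), \A{R}, \A{UE} and \A{L} hold, so it remains to decide \A{M}.

\medskip
(2) Let $\beta<1/3$. A $\mu$-controlled path from $\mathbf 0$ or from $B_3h$ has $|\phi^1|\le r/\mu$, hence $|\phi^2|\le(r/(\mu A))^{1/\beta}$. Its third block moves by $O(r^{2+1/\beta})=o(r^5)$. So \A{M} fails for $|h|=(\mu r)^5$ and small $r$.

\medskip
(3) Leave the path with the larger value of $\x_2$ uncontrolled. Give the other one a tent-shaped control with the sign of $\x_1$ (either sign if $\x_1=0$), vanishing at both ends, with $\int|w|=|h|$. The two paths meet at time $t+r^2$.

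\medskip
(4) Put $\psi(s)=|\log s|^p$. The difference $w$ of the two controls must vanish at both ends and satisfy $\int e^{\mathrm i\psi}w\,ds=h$.

If $p\le1$, then $|\psi'|\le Cr^{-2}$ on the second half of $[t,t+r^2]$. Let $\chi$ be a tent function supported there, with integral $1$. The control $w=he^{-\mathrm i\psi}\chi$ is admissible for small $\mu$.

If $p>1$, take $r^2=t\to0$. The derivative of $s\mapsto\psi(t+ts)$ is monotone on $[0,1]$, and its modulus tends uniformly to infinity. So $e^{\mathrm i\psi(t+ts)}$ tends weakly to $0$. The rescaled controls form a compact set, hence $\int e^{\mathrm i\psi}w\,ds=o(r^3)$ uniformly in $w$. Thus \A{M} fails.

\medskip
(5) This is the critical case of the Peano example of \cite{Ch}. Property \A{M} follows from the proof of case (a), which did not use $\omega(0+)=0$. Suppose that \eqref{PDE} has a solution for $T'=T$, $f=0$ and $g=\tanh\x_2$. Lemma \ref{UNIQ} applies to it.

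Let $\varepsilon=2^{-k}\sqrt T$. Let $y^\pm$ be the maximal solutions of $\dot y=W_s+As_{1/3}(y)$ with $y^\pm_0=\pm\varepsilon^3$. They are adapted, $y^-\le y^+$, and the pairs $(W,y^\pm)$ solve \eqref{SDE}.

Cut $[0,T]$ into $k+1$ intervals at the times $4^j\varepsilon^2$, $0\le j<k$. Let $m$ be the median of $\sup_{[0,1]}|W|$. Consider the event that, on each of these intervals $I$, $W$ stays within $m|I|^{1/2}$ of its value at the left endpoint. This event has probability $2^{-k-1}$, and on it $|W_s|\le4m(\varepsilon^2+s)^{1/2}$ for all $s\le T$.

Let $A>4m+3/2$. On this event, $(\varepsilon^2+s)^{3/2}$ is a strict subsolution and its opposite is a strict supersolution. Hence $y^+_T\ge T^{3/2}$ and $y^-_T\le-T^{3/2}$ there. By \eqref{FK},
\[
u\big(0,(0,\varepsilon^3)\big)-u\big(0,(0,-\varepsilon^3)\big)\ge2^{-k}\tanh(T^{3/2}).
\]
But $[u(0,\cdot)]_2<\infty$ bounds the left-hand side by a constant times $2^{-k(2+\gamma)}$. This is a contradiction for large $k$.\qed

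\begin{thebibliography}{99}

\bibitem{Bo} V. I. Bogachev, \emph{Gaussian Measures}, American Mathematical Society, 1998.

\bibitem{Ch} P.-\'E. Chaudru de Raynal, \emph{Weak well posedness for hypoelliptic stochastic differential equation with singular drift: a sharp result}, arXiv:1606.05458.

\bibitem{CHM} P.-\'E. Chaudru de Raynal, I. Honor\'e and S. Menozzi, \emph{Sharp Schauder estimates for some degenerate Kolmogorov equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 22 (2021), 989--1089; arXiv:1810.12227.

\bibitem{CM} P.-\'E. Chaudru de Raynal and S. Menozzi, \emph{Regularization effects of a noise propagating through a chain of differential equations: an almost sharp result}, arXiv:1710.03620.

\bibitem{CD} G. Choquet and J. Deny, \emph{Sur l'\'equation de convolution $\mu=\mu*\sigma$}, C. R. Acad. Sci. Paris 250 (1960), 799--801.

\bibitem{DM} F. Delarue and S. Menozzi, \emph{Density estimates for a random noise propagating through a chain of differential equations}, J. Funct. Anal. 259 (2010), 1577--1630.

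\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{DY} H. Dong and T. Yastrzhembskiy, \emph{Global Schauder estimates for kinetic Kolmogorov--Fokker--Planck equations}, arXiv:2209.00769.

\bibitem{HWZ} Z. Hao, M. Wu and X. Zhang, \emph{Schauder's estimate for nonlocal kinetic equations and its applications}, arXiv:1903.09967.

\bibitem{Ku} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.

\bibitem{LR} T. Lindvall and L. C. G. Rogers, \emph{Coupling of multidimensional diffusions by reflection}, Ann. Probab. 14 (1986), 860--872.

\bibitem{LPP} G. Lucertini, S. Pagliarani and A. Pascucci, \emph{Optimal Schauder estimates for kinetic Kolmogorov equations with time measurable coefficients}, arXiv:2304.13392.

\bibitem{Lu} A. Lunardi, \emph{Schauder estimates for a class of degenerate elliptic and parabolic operators with unbounded coefficients in $\R^n$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (4) 24 (1997), 133--164.

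\bibitem{Ma} L. Marino, \emph{Schauder estimates for degenerate stable Kolmogorov equations}, arXiv:1910.03653.

\bibitem{PR} A. Porretta and D. F. Redaelli, \emph{Hypocoercivity estimates via maximum principle in short and long time scales}, arXiv:2611.26851.

\bibitem{Pr} E. Priola, \emph{Global Schauder estimates for a class of degenerate Kolmogorov equations}, Studia Math. 194 (2009), 117--153.

\bibitem{PW} E. Priola and F.-Y. Wang, \emph{Gradient estimates for diffusion semigroups with singular coefficients}, J. Funct. Anal. 236 (2006), 244--264.

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\bibitem{Tr} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\bibitem{Yo} L. C. Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. 67 (1936), 251--282.

\bibitem{Zh} Y. Zhu, \emph{Velocity averaging and H\"older regularity for kinetic Fokker--Planck equations with general transport operators and rough coefficients}, arXiv:2010.03867.

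\end{thebibliography}

\end{document}
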